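\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\w}{\omega}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\forces}{\Vdash}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\MRP}{\mathsf{MRP}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Col}{\mathrm{Col}}
\DeclareMathOperator{\htop}{ht}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Hull}{Hull}
\newcommand{\finishclaim}{\hfill\ensuremath{_{Claim}\square}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
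\newtheorem*{questionn}{Question}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Rado's Conjecture and mapping reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Rado's Conjecture ($\RC$) is incompatible with Moore's Mapping Reflection Principle ($\MRP$). In fact, $\RC$ implies a club guessing principle on $\w_1$ that contradicts Measuring, and $\MRP$ refutes even the Baire version of $\RC$. In the other direction, starting from a supercompact cardinal, we show that $\RC$ is consistent with the restriction of Measuring to sets $A_\delta\subseteq\delta$ whose boundary has order type less than $\delta$. In particular, $\RC$ implies neither $\mho$ nor weak club guessing. From the same hypothesis we obtain a model of $\RC+\CH+\neg\diamondsuit$.
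\end{abstract}

\maketitle

\section{Introduction}

In \cite{rado}, Richard Rado conjectured that a family of intervals of a linear order is a countable union of disjoint subfamilies whenever all of its subfamilies of size $\w_1$ are. Stevo Todorcevic \cite{tod83} proved the consistency of this statement from a large cardinal and translated it into the language of trees: \emph{every nonspecial tree has a nonspecial subtree of size $\w_1$}. It is now known as Rado's Conjecture ($\RC$). It implies $2^\w\leq\w_2$, the Singular Cardinal Hypothesis and the failure of $\square(\kappa)$ for all regular $\kappa\geq\w_2$ (see \cite{tod93}).

These three statements also follow from the Proper Forcing Axiom ($\PFA$). All of them already follow from one of its consequences, the Mapping Reflection Principle ($\MRP$) of Justin Moore (see \cite{moore} and \cite{viale}). Nevertheless, $\RC$ and $\PFA$ contradict each other. The classical reason is that $\MA_{\w_1}$ specializes every tree of size $\w_1$ without uncountable chains \cite{bmr}, an argument in which reflection plays no part. This leads to the problem of deciding which fragments of $\PFA$ can hold together with $\RC$. The closest work that we know of is due to Jing Zhang \cite{zhang}, who studied this problem for the restriction $\RC^B$ of $\RC$ to Baire trees. He proved that $\RC^B$ is consistent with the forcing axiom for the posets that remain proper after forcing with any Baire tree. For recent work on the cardinal invariants compatible with $\RC$, see \cite{honzik}. To our knowledge, it was not known whether the two reflection principles $\RC$ and $\MRP$ can hold simultaneously.

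Our main result is that they cannot. We show that under $\RC$ there are a bistationary $S\subseteq\w_1$ and closed sets $C_\delta\subseteq\delta$, all contained in $S$, such that every club meets some $C_\delta$ cofinally in $\delta$ (Theorem \ref{main}). Such a sequence is a counterexample to \emph{Measuring}, a consequence of $\MRP$ isolated by Moore (see \cite{emm}). Measuring is consistent with $\CH$ by a theorem of Asper\'o and Mota \cite{asperomota}, so this obstruction to $\RC$ is different from the one given by $\MA_{\w_1}$. Under $\MRP$ the proof produces a Baire tree of size $\w_2$ whose smaller subtrees are all special, and so $\MRP$ refutes $\RC^B$ as well.

We then ask how much guessing on $\w_1$ follows from $\RC$. It turns out that the sets $C_\delta$ above cannot be made topologically simple. We prove that $\RC$ is consistent with Measuring for all sequences $(A_\delta)_{\delta<\w_1}$ in which the boundary of $A_\delta$ has order type less than $\delta$ (Theorem \ref{small}). This covers ladders and clopen sets, so weak club guessing and Moore's principle $\mho$ both fail in the resulting model. We also prove that $\RC+\CH$ does not imply $\diamondsuit$ (Theorem \ref{nodiamond}). Both consistency results use a supercompact cardinal.

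Section 2 contains the definitions and the facts about nonspecial trees and countable models on which all the later arguments depend. The main result is proved in Section 3. In Section 4 we describe a class of proper posets that can be iterated up to a supercompact cardinal to obtain $\RC$. Sections 5 and 6 apply this to prove the two consistency results, and Section 7 lists some questions.

\section{Preliminaries and free nodes of trees}

We first state the principles that will be compared. Ordinals carry the order topology, and limit ordinals are nonzero. A \emph{compact} subset of $\w_1$ is a closed bounded one.

\begin{mydef}
Let $\vec A=(A_\delta)_{\delta<\w_1}$, where $A_\delta\subseteq\delta$. A closed set $E\subseteq\w_1$ \emph{measures} $\vec A$ if for every limit point $\delta<\w_1$ of $E$ there is $\gamma<\delta$ such that $E\cap(\gamma,\delta)$ is either contained in $A_\delta$ or disjoint from $A_\delta$. \emph{Measuring} asserts that if each $A_\delta$ is closed in $\delta$, then some club measures $\vec A$.
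\end{mydef}

\begin{notation}
For a countable $M\prec H(\theta)$ we write $\delta_M=M\cap\w_1$.
\end{notation}

\begin{mydef}[\cite{moore}]
Let $X$ be uncountable and let $\theta$ be regular with $[X]^\w\in H(\theta)$. A set $\Sigma\subseteq[X]^\w$ is \emph{open} if every $y\in\Sigma$ has a finite subset $a$ such that $\{z\in[X]^\w\mid a\subseteq z\subseteq y\}\subseteq\Sigma$. It is \emph{$M$-stationary} if it meets $\mathcal C\cap M$ for every club $\mathcal C\subseteq[X]^\w$ in $M$.

$\MRP$ is the following statement. Suppose that an open $M$-stationary set $\Sigma(M)\subseteq[X]^\w$ is assigned to every $M$ in a club of countable elementary submodels of $H(\theta)$. Then this club contains a continuous $\in$-chain $(N_\nu)_{\nu<\w_1}$ such that, for every limit $\nu$, we have $N_\xi\cap X\in\Sigma(N_\nu)$ for all large enough $\xi<\nu$.
\end{mydef}

\begin{fact}[Moore]\label{mrpfact}
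$\MRP$ implies $2^\w=2^{\w_1}=\w_2$ and Measuring.
\end{fact}

\begin{proof}
The cardinal arithmetic is proved in \cite{moore}. We recall the argument for Measuring. Let $A_\delta$ be closed in $\delta$ for each $\delta$, and take $X=\w_1$. Given $M$, put $\delta=\delta_M$. If $\delta\setminus A_\delta$ meets every club of $\w_1$ that belongs to $M$, let
\[
\Sigma(M)=\{y\in[\w_1]^\w\mid \sup y\in\delta\setminus A_\delta\}.
\]
Otherwise let $\Sigma(M)=[\w_1]^\w$. In both cases $\Sigma(M)$ is open and $M$-stationary. Let $(N_\nu)_{\nu<\w_1}$ be given by $\MRP$, let $E=\{\delta_{N_\nu}\mid\nu<\w_1\}$, and consider $\delta=\delta_{N_\nu}$ for a limit $\nu$. If $N_\nu$ falls under the first case, a final segment of $E\cap\delta$ misses $A_\delta$. In the second case there is a club $D\in N_\nu$ with $D\cap\delta\subseteq A_\delta$, and a final segment of $E\cap\delta$ lies in $D$.
\end{proof}

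We now turn to trees. For a node $t$ of a tree $T$, we denote the set of its strict predecessors by $t\down$ and the order type of $t\down$ by $\htop(t)$. A subset of $T$ is \emph{special} if it is a countable union of antichains. A tree with a node of uncountable height trivially satisfies the conclusion of $\RC$, so \emph{we assume throughout that all nodes have countable height}. A subset of size $\w_1$ then has downward closure of size $\w_1$, and we may take subtrees to be downward closed.

A set $D\subseteq T$ is \emph{dense open} if it is upward closed and contains an extension of every node. A nonempty tree without maximal nodes is \emph{Baire} if countable intersections of dense open sets are dense. Baire trees are nonspecial, since every antichain $Y$ is disjoint from the dense open set of the nodes that have a strict predecessor in $Y$ or have no extension in $Y$. The principle $\RC^B$ says that every Baire tree has a nonspecial subtree of size $\w_1$.

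We need the pressing down lemma for trees.

\begin{theorem}[Todorcevic \cite{tod81}]\label{pdl}
Suppose that $f(t)<_Tt$ for every nonminimal $t\in T$, and that $f^{-1}(\{s\})$ is special for every $s\in T$. Then $T$ is special.
\end{theorem}

It will be used only through the next notion. Nodes of this kind are familiar from the preservation theory of $\w_1$-trees (see \cite[Chapter IX]{shelah} and \cite{schlindwein}). Here the levels may have any size.

\begin{mydef}
Let $M\prec H(\theta)$ be countable and let $T\in M$ be a tree. A node $t\in T$ is \emph{$M$-free} if $t\down\subseteq M$ and $t$ lies in no antichain of $T$ that belongs to $M$.
\end{mydef}

\begin{lemma}\label{exists}
Let $T$ be nonspecial, let $\theta\geq\w_2$ be regular and let $T,a\in H(\theta)$. Then there is a countable $M\prec H(\theta)$ such that $T,a\in M$ and $T$ has an $M$-free node.
\end{lemma}

\begin{proof}
Fix Skolem functions for $H(\theta)$ and put $K_s=\Hull(\{T,a,s\}\cup s\down)$ for $s\in T$. Suppose that the lemma fails. Then every nonminimal $t$ lies in an antichain that belongs to
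\[
\Hull(\{T,a\}\cup t\down)=\bigcup_{s<_Tt}K_s.
\]
Choose $f(t)<_Tt$ such that this antichain is in $K_{f(t)}$. The set $f^{-1}(\{s\})$ is covered by the countably many antichains in $K_s$. By Theorem \ref{pdl}, $T$ is special, a contradiction.
\end{proof}

\begin{lemma}\label{reflect}
Let $t$ be $M$-free, and let $B\in M$ satisfy $t\in B\subseteq T$. Then $\htop(t)=\delta_M$ and $B\cap t\down$ has order type $\delta_M$. In particular, $B\cap t\down$ is cofinal in $t\down$.
\end{lemma}

\begin{proof}
The heights of the predecessors of $t$ are in $M$, so $\htop(t)\leq\delta_M$. For each $\nu<\delta_M$, the set $\{s\in B\mid\otp(B\cap s\down)=\nu\}$ is an antichain in $M$, so it does not contain $t$. Hence $\otp(B\cap t\down)\geq\delta_M$.
\end{proof}

\section{Rado's Conjecture implies that Measuring fails}

The guessing principle that we will derive from $\RC$ is the following.

\begin{mydef}
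Let $S\subseteq\w_1$. A sequence $(C_\delta)_{\delta<\w_1}$ is an \emph{$S$-trap} if:
\begin{enumerate}
\item each $C_\delta$ is a closed subset of $\delta$ and $C_\delta\subseteq S$, and
\item for every club $E\subseteq\w_1$ there is a limit $\delta$ such that $E\cap C_\delta$ is unbounded in $\delta$.
\end{enumerate}
\end{mydef}

When $S$ contains a club there is a trivial $S$-trap. In every other case a trap refutes Measuring.

\begin{lemma}\label{trap}
If $\w_1\setminus S$ is stationary, then no club measures an $S$-trap.
\end{lemma}

\begin{proof}
Let $(C_\delta)_{\delta<\w_1}$ be an $S$-trap and let $E$ be a club. The countable limit points of $E\setminus S$ form a club $E^*\subseteq E$. Take a limit $\delta$ such that $E^*\cap C_\delta$ is unbounded in $\delta$. Then $E\cap C_\delta$ and $(E\cap\delta)\setminus S$ are both unbounded in $\delta$, and the second set is disjoint from $C_\delta$.
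\end{proof}

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\RC$ implies that there is an $S$-trap for some bistationary $S\subseteq\w_1$. Consequently, $\RC$ implies that Measuring and $\MRP$ fail.
\item $\MRP$ implies that there is a Baire tree of size $\w_2$ all of whose subtrees of size $\w_1$ are special. Consequently, $\MRP$ implies that $\RC^B$ fails.
\end{enumerate}
\end{theorem}

A first attempt would be to apply $\RC$ to the tree of compact subsets of $S$, ordered by end-extension (see \cite{bhk} and \cite{tod81}). However, a subtree of size $\w_1$ may have uncountable levels, and it then supplies too many candidates for $C_\delta$. We avoid this difficulty in three steps:
\begin{enumerate}
\item To each suitable countable $x\subseteq\w_2$ we attach in advance a single closed set $C_x\subseteq S$ (Lemma \ref{guess}).
\item We form the tree of continuous chains of such sets $x$ that obey this assignment at limit stages, and we show that it is Baire (Lemma \ref{baire}).
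\item We show that in a subtree of size $\w_1$ only countably many sets $x$ are relevant at each level. This gives countably many sequences, one of which is a trap if the subtree is nonspecial (Lemma \ref{thin}).
\end{enumerate}

Fix surjections $e_\beta\colon\w_1\to\beta$ for $0<\beta<\w_2$, and let $\vec e$ be the resulting sequence.

\begin{notation}
$\cX$ denotes the family of all countable $x\subseteq\w_2$ such that $\delta_x:=x\cap\w_1$ is a limit ordinal and $x\cap\beta=e_\beta[\delta_x]$ for every nonzero $\beta\in x$.
\end{notation}

As is well known, $M\cap\w_2\in\cX$ whenever $\theta\geq\w_3$ and $M\prec H(\theta)$ is countable with $\vec e\in M$.

\begin{mydef}
A \emph{block sequence} is a sequence $(b_\xi)_{\xi<\w_1}$ of nonempty compact subsets of $\w_1$ such that $\min b_\xi>\xi$ for all $\xi$. It is a block sequence \emph{in $S$} if every $b_\xi$ is contained in $S$.
\end{mydef}

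We would like $M\cap\w_2$ to determine the restrictions to $\delta_M$ of the block sequences in $M$. If $2^{\w_1}=\w_2$, and in particular under $\MRP$, this is easy to arrange. For the general case we use the following theorem of $\ZFC$.

\begin{theorem}[Shelah; see \cite{shioya}]\label{shelahdiamond}
There is a sequence $(D_x\mid x\in[\w_2]^\w)$ such that, for every $D\subseteq\w_2$, the set $\{x\mid D\cap x=D_x\}$ is stationary in $[\w_2]^\w$.
\end{theorem}

\begin{lemma}\label{guess}
Assume $2^\w\leq\w_2$. There are a bistationary $S\subseteq\w_1$ and a sequence $(C_x)_{x\in\cX}$, where $C_x$ is a closed subset of $\delta_x$ contained in $S$, such that stationarily many countable $M\prec H(\w_3)$ satisfy:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ga} $x:=M\cap\w_2\in\cX$ and $\delta_x\in S$, and
\item\label{gb} if $(b_\xi)_{\xi<\w_1}\in M$ is a block sequence in $S$, then $b_\xi\subseteq C_x$ for some $\xi<\delta_x$.
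\end{enumerate}
\end{lemma}

\begin{proof}
We first deal with the block sequences, without reference to $S$.

\begin{claim}\label{claimB}
There are countable sets $\cB_x$, for $x\in\cX$, such that stationarily many countable $M\prec H(\w_3)$ satisfy $\vec e\in M$ and
\[
\{B\restriction\delta_M\mid B\in M\text{ is a block sequence}\}\subseteq\cB_{M\cap\w_2}.
\]
\end{claim}

\noindent\textit{Proof of the Claim.}
If $2^{\w_1}=\w_2$, enumerate all block sequences as $(B^\alpha)_{\alpha<\w_2}$ and put $\cB_x=\{B^\alpha\restriction\delta_x\mid\alpha\in x\}$. Every $M$ that contains $\vec e$ and this enumeration is as required.

In general, let $\vec k=(k_\gamma)_{\gamma<\w_2}$ list the compact subsets of $\w_1$, which is possible because $2^\w\leq\w_2$. Using Theorem \ref{shelahdiamond} and a bijection between $\w_2$ and $(\w_2)^3$, fix sets $R_x\subseteq x^3$ such that for every $R\subseteq(\w_2)^3$ there are stationarily many $x$ with $R\cap x^3=R_x$. Define
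\[
\cB_x=\bigl\{\,\{(\xi,k_\gamma)\mid(\alpha,\xi,\gamma)\in R_x\}\ \big|\ \alpha\in x\,\bigr\}.
\]
Let $\mathfrak A$ be any expansion of $(H(\w_3),\in)$ in a countable language, with Skolem functions and with constants for $\vec e$ and $\vec k$. It suffices to find a countable $M\prec\mathfrak A$ as in the claim.

List the block sequences in $\Hull^{\mathfrak A}(\w_2)$ as $(B^\alpha)_{\alpha<\w_2}$, and let
\[
R=\{(\alpha,\xi,\gamma)\in\w_2\times\w_1\times\w_2\mid B^\alpha(\xi)=k_\gamma\}.
\]
For club many $x\in[\w_2]^\w$, the model $M=\Hull^{\mathfrak A}(x)$ satisfies $M\cap\w_2=x$, and every block sequence in $M$ is $B^\alpha$ for some $\alpha\in x$. Choose such an $x$ with $R\cap x^3=R_x$. Suppose that $B^\alpha\in M$ and $\alpha\in x$. By elementarity, for each $\xi<\delta_M$ there is $\gamma\in x$ with $B^\alpha(\xi)=k_\gamma$. Thus the member of $\cB_x$ with index $\alpha$ is exactly $B^\alpha\restriction\delta_M$.
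\finishclaim

Partition $\w_1$ into two stationary sets. For one of them, which we call $S$, stationarily many of the models in Claim \ref{claimB} satisfy $\delta_M\in S$.

Given $x\in\cX$, consider those members of $\cB_x$ that are sequences $(b_\xi)_{\xi<\delta_x}$ of nonempty compact subsets of $S\cap\delta_x$ with $\min b_\xi>\xi$. If there are none, let $C_x=\emptyset$. Otherwise list them as $(B_n)_{n<\w}$, allowing repetitions. Choose an increasing sequence $(\xi_n)_{n<\w}$, cofinal in $\delta_x$, such that $\xi_{n+1}>\max B_n(\xi_n)$, and put
\[
C_x=\bigcup_{n<\w}B_n(\xi_n).
\]
Each bounded part of $\delta_x$ meets only finitely many of these compact sets, so $C_x$ is closed in $\delta_x$. Every model $M$ from Claim \ref{claimB} with $\delta_M\in S$ now satisfies \ref{ga} and \ref{gb}.
\end{proof}

For the next definition and the two lemmas after it, assume $2^\w\leq\w_2$ and fix $S$ and $(C_x)_{x\in\cX}$ as in Lemma \ref{guess}.

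\begin{mydef}\label{deftree}
The tree $T^*$ consists of the empty sequence and all sequences $t=(x_i)_{i\leq\gamma}$ of members of $\cX$, where $\gamma<\w_1$, such that:
\begin{enumerate}[label=(\arabic*)]
\item $\delta_{x_i}\in S$ for all $i\leq\gamma$,
\item if $k<i\leq\gamma$, then $x_k\subseteq x_i$ and $\delta_{x_k}<\delta_{x_i}$, and
\item\label{limitclause} if $i\leq\gamma$ is a limit, then $x_i=\bigcup_{k<i}x_k$, and $\delta_{x_k}\in C_{x_i}$ for all large enough $k<i$.
\end{enumerate}
It is ordered by extension. We write $x(t)=x_\gamma$, $\delta(t)=\delta_{x_\gamma}$ and $c(t)=\{\delta_{x_i}\mid i\leq\gamma\}$. For the empty sequence all three are $\emptyset$.
\end{mydef}

Each $c(t)$ is a compact subset of $S$. Since $\w_2^{\,\w}=\w_2$, the tree has size $\w_2$ and belongs to $H(\w_3)$. Moreover, for all $t\in T^*$, $\xi<\w_1$ and $\beta<\w_2$, the node $t$ has an immediate successor $u$ with $\delta(u)>\xi$ and $\beta\in x(u)$. To obtain it, append $N\cap\w_2$ to $t$, where $N\prec H(\w_3)$ is countable, contains $\vec e,t,\xi,\beta$ and has $\delta_N\in S$.

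\begin{lemma}\label{baire}
$T^*$ is Baire.
\end{lemma}

\begin{proof}
Let $t_0\in T^*$ and let $(D_n)_{n<\w}$ be dense open sets. Take $M$ as in Lemma \ref{guess} containing $T^*$, $t_0$ and $(D_n)_{n<\w}$, and put $x=M\cap\w_2$.

\begin{claim}\label{step}
If $t\in T^*\cap M$ and $D\in M$ is dense open, then $t$ has a proper extension $u\in D\cap M$ such that $c(u)\setminus c(t)\subseteq C_x$.
\end{claim}

\noindent\textit{Proof of the Claim.}
For every $\xi<\w_1$ there is $u_\xi\in D$ extending an immediate successor $v$ of $t$ with $\delta(v)>\xi$. By elementarity we may take $(u_\xi)_{\xi<\w_1}$ in $M$. The sets $b_\xi=c(u_\xi)\setminus c(t)$ form a block sequence in $S$ that belongs to $M$. By \ref{gb}, there is $\xi<\delta_x$ with $b_\xi\subseteq C_x$. Let $u=u_\xi$.
\finishclaim

Enumerate $x$ as $\{\beta_n\mid n<\w\}$. Given $t_n\in M$, obtain $t_{n+1}$ by applying Claim \ref{step} to $t_n$ and the dense open set $\{u\in D_n\mid\beta_n\in x(u)\}$. The sequence $\bigcup_nt_n$ has limit length. Its entries are subsets of $x$, because each $t_n$ is in $M$, and their union contains every $\beta_n$. So their union is $x$. Every entry $y$ that comes after $t_0$ has $\delta_y\in C_x$. By \ref{ga}, appending $x$ to $\bigcup_nt_n$ therefore gives a node of $T^*$. It extends $t_0$ and lies in every $D_n$.
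\end{proof}

\begin{lemma}\label{thin}
If $T^*$ has a nonspecial subtree of size $\w_1$, then there is an $S$-trap.
\end{lemma}

\begin{proof}
Let $U$ be such a subtree. Choose $\beta$ with $\w_1\leq\beta<\w_2$ such that $x(t)\subseteq\beta$ for all $t\in U$. For $\delta<\w_1$ let
\[
\cX_\delta=\{x\in\cX\mid\delta_x=\delta\text{ and }x\text{ is an initial segment of }e_\beta[\delta]\}.
\]
Here $e_\beta[\delta]$ has the order of the ordinals and counts as an initial segment of itself. A countable set of ordinals has countably many initial segments, so $\cX_\delta$ is countable. If it is nonempty, list it as $\{x^n_\delta\mid n<\w\}$ and put $C^n_\delta=C_{x^n_\delta}$. If it is empty, put $C^n_\delta=\emptyset$ for all $n$.

We show that $(C^n_\delta)_{\delta<\w_1}$ is an $S$-trap for some $n$. If not, there are clubs $E_n$ such that $E_n\cap C^n_\delta$ is bounded in $\delta$ for all $n$ and all limit $\delta$. By Lemma \ref{exists}, there are a countable $M\prec H(\w_3)$ containing $U,\vec e,\beta,(E_n)_{n<\w}$ and an $M$-free node $t\in U$. Put $\delta=\delta_M$ and $x=x(t)$.

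\begin{claim}
$x\in\cX_\delta$.
\end{claim}

\noindent\textit{Proof of the Claim.}
By Lemma \ref{reflect}, $t$ has height $\delta$, so $t=(x_i)_{i\leq\delta}$ and $x=\bigcup_{i<\delta}x_i$. For $i<\delta$ we have $x_i\in M$, because $t\down\subseteq M$. Hence $x_i\subseteq M$ and $i\leq\delta_{x_i}<\delta$. It follows that $\delta_x=\delta$ and $x\subseteq M\cap\beta=e_\beta[\delta]$. Finally, if $\alpha\in x$ is nonzero, then $\alpha\in M$, and so
\[
x\cap\alpha=e_\alpha[\delta]=M\cap\alpha.
\]
Thus $x$ is an initial segment of $M\cap\beta$.
\finishclaim

Fix $n$ with $x=x^n_\delta$. Since $E_n\in M$, we have $\delta\in E_n$. So $t$ belongs to $B=\{s\in U\mid\delta(s)\in E_n\}$, which is an element of $M$. By Lemma \ref{reflect}, $B\cap t\down$ is cofinal in $t\down$, which means that $\delta_{x_i}\in E_n$ for cofinally many $i<\delta$. By clause \ref{limitclause} of Definition \ref{deftree}, $\delta_{x_i}\in C_x=C^n_\delta$ for all large enough $i<\delta$. Therefore $E_n\cap C^n_\delta$ is unbounded in $\delta$, contrary to the choice of $E_n$.
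\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $\RC$. Then $2^\w\leq\w_2$ by \cite{tod93}, so $S$ and $T^*$ are defined. By Lemma \ref{baire}, $T^*$ is nonspecial, and so it has a nonspecial subtree of size $\w_1$. Lemma \ref{thin} gives an $S$-trap. Measuring fails by Lemma \ref{trap}, and then $\MRP$ fails by Fact \ref{mrpfact}.

Now assume $\MRP$. By Fact \ref{mrpfact}, $2^\w=\w_2$ and Measuring holds. So the Baire tree $T^*$ is defined, and by Lemma \ref{trap} there is no $S$-trap. By Lemma \ref{thin}, all subtrees of $T^*$ of size $\w_1$ are special.
\end{proof}

\begin{remark}\label{everyS}
If $2^{\w_1}=\w_2$, then Claim \ref{claimB} holds for club many models, and its proof does not use Theorem \ref{shelahdiamond}. In particular, part (ii) does not depend on that theorem. Any stationary set can then serve as $S$ in Lemmas \ref{baire} and \ref{thin}, so $\RC^B+2^{\w_1}=\w_2$ gives an $S$-trap for every stationary $S$.
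\end{remark}

\section{Tree-proper forcings and models of Rado's Conjecture}

Having obtained a guessing principle from $\RC$, we look for models of $\RC$ with as little guessing as possible. For this we need to iterate posets that specialize no tree, whatever its size. A \emph{name for an antichain} will mean a name that every condition forces to be an antichain of the tree under discussion.

The argument for the next lemma goes back to Todorcevic's theorem that $\sigma$-closed posets specialize no tree \cite[Lemma 12]{tod83}. Guzm\'an and L\'opez-Callejas use a version of it in \cite[Section 6]{gl} to preserve stationary subsets of $\w_1$-trees.

\begin{lemma}\label{onestep}
Let $t\in T$ be $M$-free, let $\bP\in M$ be a poset, let $p\in\bP\cap M$, and let $\dot Y\in M$ be a name for an antichain. Then some $q\leq p$ in $M$ forces $t\notin\dot Y$.
\end{lemma}

\begin{proof}
The set $B=\{s\in T\mid\exists q\leq p\ (q\forces s\in\dot Y)\}$ belongs to $M$. If $t\notin B$, take $q=p$. Otherwise Lemma \ref{reflect} gives $s<_Tt$ in $B$. As $s\in M$, there is $q\leq p$ in $M$ forcing $s\in\dot Y$. This $q$ forces $t\notin\dot Y$.
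\end{proof}

\begin{mydef}
Let $t\in T$ be $M$-free and let $\bP\in M$. A condition $q\in\bP$ is \emph{$(M,t)$-generic} if it is $(M,\bP)$-generic and forces $t\notin\dot Y$ for every name $\dot Y\in M$ for an antichain.

We call $\bP$ \emph{tree-proper} if the following holds for all large enough regular $\theta$. Whenever $M\prec H(\theta)$ is countable, $\bP\in M$, and $t$ is an $M$-free node of a tree in $M$, every $p\in\bP\cap M$ has an $(M,t)$-generic extension.
\end{mydef}

An $(M,t)$-generic condition forces that $t$ is $M[\dot G]$-free.

\begin{proposition}\label{basic}
Every $\sigma$-closed poset is tree-proper. Every tree-proper poset is proper and preserves nonspecial trees.
\end{proposition}

\begin{proof}
By Lemma \ref{onestep}, below any $p\in\bP\cap M$ there is a decreasing $\w$-sequence of conditions of $M$ that meets all dense sets in $M$ and excludes $t$ from all names for antichains in $M$. Any lower bound of this sequence is $(M,t)$-generic. This proves the first assertion.

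Let $\bP$ be tree-proper. The ordinal $\delta_M$ is always an $M$-free node of the tree $\w_1$, so $\bP$ is proper. Suppose that $T$ is nonspecial, that $\dot Y_n$ is a name for an antichain for each $n<\w$, and that $p\in\bP$. By Lemma \ref{exists}, some $M$ containing all these objects has an $M$-free node $t\in T$. An $(M,t)$-generic extension of $p$ forces $t\notin\bigcup_n\dot Y_n$.
\end{proof}

The next theorem is proved by inserting Lemma \ref{onestep} into Shelah's proof of the preservation of properness (see \cite{abraham}). For related theorems about a fixed $\w_1$-tree, see \cite[Chapter IX]{shelah} and \cite{schlindwein}.

\begin{theorem}\label{iteration}
If $\langle\bP_\xi,\dot\bQ_\xi\mid\xi<\lambda\rangle$ is a countable support iteration of tree-proper posets, then its limit $\bP_\lambda$ is tree-proper.
\end{theorem}

\begin{proof}
Let $\theta$ be large, let $M\prec H(\theta)$ be countable and contain the iteration, and let $t$ be an $M$-free node of $T\in M$. We prove the following by induction on $\eta\in M\cap(\lambda+1)$.
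\begin{itemize}
\item[$(*)_\eta$] Let $\xi\in M\cap(\eta+1)$ and let $q\in\bP_\xi$ be $(M,t)$-generic. Let $\dot p$ be a $\bP_\xi$-name such that $q$ forces $\dot p\in\bP_\eta\cap M$ and $\dot p\restriction\xi\in\dot G_\xi$. Then there is an $(M,t)$-generic $r\in\bP_\eta$ with $r\restriction\xi=q$ and $r\forces\dot p\in\dot G_\eta$.
\end{itemize}
The theorem is the case $\xi=0$, $\eta=\lambda$. There is nothing to prove when $\xi=\eta$, so let $\xi<\eta$.

\textbf{Case $\eta=\zeta+1$.} By $(*)_\zeta$ there is an $(M,t)$-generic $q'\in\bP_\zeta$ with $q'\restriction\xi=q$ that forces $\dot p\restriction\zeta\in\dot G_\zeta$. If $q'\in G_\zeta$, then $t$ is $M[G_\zeta]$-free and the last coordinate of $p$ is interpreted as a member of $\bQ_\zeta\cap M[G_\zeta]$. Let $\dot u$ name an $(M[G_\zeta],t)$-generic extension of it. Then $r=(q',\dot u)$ is as required.

\textbf{Case $\eta$ is a limit.} Choose $\xi=\xi_0<\xi_1<\cdots$ in $M$, cofinal in $M\cap\eta$. Let $(D_n)_{n<\w}$ list the dense open subsets of $\bP_\eta$ in $M$, and let $(\dot Y_n)_{n<\w}$ list the $\bP_\eta$-names for antichains in $M$. Put $q_0=q$ and $\dot p_{-1}=\dot p$. We construct $(M,t)$-generic conditions $q_n\in\bP_{\xi_n}$ and $\bP_{\xi_n}$-names $\dot p_n$ such that $q_{n+1}\restriction\xi_n=q_n$ and $q_n$ forces:
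\begin{enumerate}
\item $\dot p_n\in D_n\cap M$, $\dot p_n\leq\dot p_{n-1}$ and $\dot p_n\restriction\xi_n\in\dot G_{\xi_n}$, and
\item in the quotient $\bP_\eta/\dot G_{\xi_n}=\{p\in\bP_\eta\mid p\restriction\xi_n\in\dot G_{\xi_n}\}$, the condition $\dot p_n$ forces $t\notin\dot Y_n$.
\end{enumerate}

Suppose that $q_n$ has been defined and forces $\dot p_{n-1}\restriction\xi_n\in\dot G_{\xi_n}$. Work in $V[G_{\xi_n}]$, where $q_n\in G_{\xi_n}$. The node $t$ is $M[G_{\xi_n}]$-free, and $D_n$ is dense in the quotient. By Lemma \ref{onestep} and elementarity, $p_{n-1}$ has an extension in the quotient that lies in $D_n\cap M[G_{\xi_n}]$ and forces $t\notin\dot Y_n$. This extension is in $M$, since $q_n$ is $(M,\bP_{\xi_n})$-generic. Let $\dot p_n$ name it. We obtain $q_{n+1}$ by applying $(*)_{\xi_{n+1}}$ to $q_n$ and $\dot p_n\restriction\xi_{n+1}$.

Let $r=\bigcup_nq_n$, with trivial coordinates from $\sup_n\xi_n$ on. It forces $\dot p_n\restriction\xi_m\in\dot G_{\xi_m}$ for all $n$ and $m$. It also forces that the support of $\dot p_n$ is contained in $M\cap\eta$. As in the proof of the preservation of properness, it follows that $r$ forces $\dot p_n\in\dot G_\eta$ for every $n$. By (1) and (2), $r$ is $(M,t)$-generic and forces $\dot p\in\dot G_\eta$.
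\end{proof}

Todorcevic's consistency proof for $\RC$ now applies to these iterations.

\begin{theorem}\label{model}
Let $\kappa$ be supercompact and let $\langle\bP_\xi,\dot\bQ_\xi\mid\xi<\kappa\rangle$ be a countable support iteration of tree-proper posets. Assume that $\bP_\xi\in V_\kappa$ for all $\xi<\kappa$, and that $\dot\bQ_\xi$ names $\Col(\w_1,\w_2)$ for odd $\xi$. Then $\bP_\kappa$ is proper, has the $\kappa$-chain condition, and forces $\kappa=\w_2$ and $\RC$.
\end{theorem}

\begin{proof}
Only $\RC$ requires an argument. Let $G$ be generic for $\bP_\kappa$ and let $T\in V[G]$ be a nonspecial tree. We may assume that its underlying set is a cardinal $\lambda\geq\kappa$. In $V$, take an elementary embedding $j\colon V\to W$ with critical point $\kappa$ such that $j(\kappa)>\lambda$ and $W$ is closed under $\lambda$-sequences. By the chain condition $T\in W[G]$, and $T$ is nonspecial there because it is nonspecial in $V[G]$.

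In $W$, the poset $j(\bP_\kappa)$ factors as $\bP_\kappa*\dot\bR$. Since $\bP_\kappa$ is proper, in $W[G]$ the poset $\bR$ is equivalent to a countable support iteration of tree-proper posets. Let $H$ be generic for $\bR$ over $V[G]$. Conditions in $\bP_\kappa$ have bounded support, so $j$ lifts to $j\colon V[G]\to W[G][H]$. By Theorem \ref{iteration} and Proposition \ref{basic}, applied in $W[G]$, the tree $T$ is nonspecial in $W[G][H]$.

As $j\restriction\lambda\in W$, the set $j[T]$ belongs to $W[G][H]$ and is isomorphic to $T$ there. In that model it is a nonspecial subset of $j(T)$, and it has size $\w_1$ because $\lambda<j(\kappa)=\w_2$. By elementarity, $T$ has a nonspecial subset of size $\w_1$ in $V[G]$.
\end{proof}

In such an iteration, every $\w_1$-sequence of countable sets of ordinals in the final model appears at some stage below $\kappa$. By the usual bookkeeping, the even stages can therefore be used to treat all the $\w_1$-sequences of countable subsets of $\w_1$ in the final model.

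\section{Rado's Conjecture is consistent with measuring sets of small boundary}

Theorem \ref{main} leaves open whether $\RC$ implies one of the more familiar principles that contradict Measuring. Two of these are the following. A \emph{ladder system} assigns to each countable limit $\delta$ a cofinal set $L_\delta\subseteq\delta$ of order type $\w$.
\begin{itemize}
\item \emph{Weak club guessing}: there is a ladder system such that every club has infinite intersection with some $L_\delta$.
\item $\mho$ (Moore \cite{mho}): there are continuous maps $f_\delta\colon\delta\to\w$, for $\delta<\w_1$, such that for every club $E$ there is $\delta\in E$ with $f_\delta[E\cap\delta]=\w$.
\end{itemize}
We will see that it implies neither of them.

\begin{mydef}
For $A\subseteq\delta$, let $\partial A$ be the boundary of $A$ in the space $\delta$. Thus $\partial A$ consists of the limit ordinals $\alpha<\delta$ such that every interval $(\gamma,\alpha]$ with $\gamma<\alpha$ meets both $A$ and $\delta\setminus A$. A sequence $\vec A=(A_\delta)_{\delta<\w_1}$ with $A_\delta\subseteq\delta$ has \emph{small boundaries} if $\otp(\partial A_\delta)<\delta$ for every limit $\delta$.
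\end{mydef}

\begin{theorem}\label{small}
If there is a supercompact cardinal, then in some proper forcing extension $\RC$ holds and every sequence with small boundaries is measured by a club.
\end{theorem}

The poset we use is the natural one for adding a measuring club. It does not prescribe which of the two alternatives must hold at a given $\delta$. This is essential, because the choice will be dictated by the free node that we want to preserve.

\begin{mydef}
$\bP(\vec A)$ is the set of all compact $p\subseteq\w_1$ such that $0\in p$ and $p$ measures $\vec A$. We put $q\leq p$ if $q$ end-extends $p$.
\end{mydef}

If $p$ is a condition and $\max p<\gamma<\w_1$, then $p\cup\{\gamma\}$ is a condition. So, provided that $\w_1$ is preserved, the union of the generic filter is a club that measures $\vec A$.

\begin{proposition}\label{smallproper}
If $\vec A$ has small boundaries, then $\bP(\vec A)$ is tree-proper.
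\end{proposition}

\begin{proof}
Write $\bP=\bP(\vec A)$. Let $M\prec H(\theta)$ be countable with $\bP,T\in M$, and let $t\in T$ be $M$-free. Put $\delta=\delta_M$, $A^0=A_\delta$ and $A^1=\delta\setminus A_\delta$. By a \emph{test} we mean a pair $(B,h)\in M$ such that $t\in B\subseteq T$, $h\colon T\to\w_1$, and $h(s)\geq\htop(s)$ for all $s$.

\begin{claim}\label{side}
There is $i<2$ such that for every test $(B,h)$ there are $s\in B\cap t\down$ and $\gamma<\htop(s)$ with $(\gamma,h(s)]\subseteq A^i$.
\end{claim}

\noindent\textit{Proof of the Claim.}
Suppose that $(B_0,h_0)$ is a counterexample for $i=0$ and $(B_1,h_1)$ is a counterexample for $i=1$. Let $h=\max(h_0,h_1)$ and
\[
B=\{s\in B_0\cap B_1\mid h(u)<\htop(s)\text{ for all }u<_Ts\}.
\]
Then $B\in M$. Also $t\in B$, because $t\down\subseteq M$ and $\htop(t)=\delta$. By Lemma \ref{reflect}, we can enumerate $B\cap t\down$ increasingly as $(s_\mu)_{\mu<\delta}$.

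For limit $\nu<\delta$ let $\alpha_\nu=\sup_{\mu<\nu}\htop(s_\mu)$. These ordinals are below $\delta$ and increase strictly with $\nu$. The limit ordinals below $\delta$ have order type $\delta$, whereas $\otp(\partial A_\delta)<\delta$. Hence $\alpha_\nu\notin\partial A_\delta$ for some limit $\nu<\delta$. Choose $\gamma<\alpha_\nu$ and $i<2$ with $(\gamma,\alpha_\nu]\subseteq A^i$, and then $\mu<\nu$ with $\htop(s_\mu)>\gamma$. We have
\[
h_i(s_\mu)\leq h(s_\mu)<\htop(s_{\mu+1})<\alpha_\nu.
\]
So $s_\mu\in B_i\cap t\down$ and $(\gamma,h_i(s_\mu)]\subseteq A^i$, contrary to the choice of $(B_i,h_i)$.
\finishclaim

Fix $i$ as in the claim. For $p\in\bP\cap M$, call $q$ a \emph{safe extension} of $p$ if $q\in M$, $q\leq p$ and $q\setminus p\subseteq A^i$. When we define a test below, we put $h(s)=\htop(s)$ for $s\notin B$. Applying Claim \ref{side} to $(\{s\mid\htop(s)>\xi\},\htop)$ for $\xi<\delta$, we see that $A^i$ is unbounded in $\delta$.

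\begin{claim}\label{safedense}
If $p\in\bP\cap M$ and $D\in M$ is dense, then $p$ has a safe extension in $D$.
\end{claim}

\noindent\textit{Proof of the Claim.}
Let $B=\{s\in T\mid\htop(s)>\max p\}$. In $M$, fix a map that assigns to each $s\in B$ a condition $q_s\in D$ extending $p\cup\{\htop(s)\}$, and put $h(s)=\max q_s$. Let $s$ be given by Claim \ref{side}. Then $s\in M$, so $q_s\in M$, and $q_s\setminus p\subseteq[\htop(s),h(s)]\subseteq A^i$.
\finishclaim

\begin{claim}\label{safeanti}
If $p\in\bP\cap M$ and $\dot Y\in M$ is a name for an antichain, then $p$ has a safe extension that forces $t\notin\dot Y$.
\end{claim}

\noindent\textit{Proof of the Claim.}
Let $B$ be the set of all $s\in T$ such that for every $\gamma<\htop(s)$ there is $q_{s,\gamma}\leq p$ with
\[
q_{s,\gamma}\setminus p\subseteq(\gamma,\w_1)\qquad\text{and}\qquad q_{s,\gamma}\forces s\in\dot Y.
\]
Then $B\in M$, and we may choose the map $(s,\gamma)\mapsto q_{s,\gamma}$ in $M$.

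Suppose first that $t\notin B$, as witnessed by $\gamma<\delta$. Pick $\gamma'\in A^i$ above $\gamma$ and $\max p$. The condition $p\cup\{\gamma'\}$ is a safe extension of $p$. Each of its extensions $q$ satisfies $q\setminus p\subseteq(\gamma,\w_1)$, and so does not force $t\in\dot Y$. Thus $p\cup\{\gamma'\}$ forces $t\notin\dot Y$.

Suppose now that $t\in B$. For $s\in B$ let $h(s)$ be the supremum of $\htop(s)$ and the countably many ordinals $\max q_{s,\gamma}$ with $\gamma<\htop(s)$. Let $s$ and $\gamma$ be given by Claim \ref{side}. Both are in $M$, so $q_{s,\gamma}\in M$, and $q_{s,\gamma}\setminus p\subseteq(\gamma,h(s)]\subseteq A^i$. This safe extension forces $s\in\dot Y$. Since $s<_Tt$, it forces $t\notin\dot Y$.
\finishclaim

Given $p_0\in\bP\cap M$, use Claims \ref{safedense} and \ref{safeanti} to build a sequence $(p_n)_{n<\w}$ of successive safe extensions that meets every dense set in $M$ and excludes $t$ from every name for an antichain in $M$. By density, $\sup_n\max p_n=\delta$. So $q=\bigcup_np_n\cup\{\delta\}$ is compact. Its limit points below $\delta$ are limit points of some $p_n$, and $(q\cap\delta)\setminus p_0\subseteq A^i$. Hence $q$ is a condition, and it is an $(M,t)$-generic extension of $p_0$.
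\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Form an iteration as in Theorem \ref{model} whose even stages force with $\bP(\vec A)$, where the bookkeeping runs through all sequences $\vec A$ with small boundaries. The iterands are tree-proper by Propositions \ref{basic} and \ref{smallproper}, so $\RC$ holds in the extension. The statements that $\vec A$ has small boundaries, and that a given club measures $\vec A$, are absolute between the models of the iteration. So every sequence with small boundaries in the final model is measured.
\end{proof}

\begin{corollary}
Relative to a supercompact cardinal, $\RC$ is consistent with the simultaneous failure of $\mho$ and of weak club guessing. Moreover, Measuring for sequences with small boundaries does not imply Measuring.
\end{corollary}

\begin{proof}
Work in the model of Theorem \ref{small}. Measuring fails there by Theorem \ref{main}.

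Let $f_\delta\colon\delta\to\w$ be continuous for each $\delta$. The sets $A_\delta=\{\alpha<\delta\mid f_\delta(\alpha)\text{ is even}\}$ have empty boundary, so some club $E$ measures them. Let $\delta\in E$, and note that $f_\delta$ takes finitely many values on each compact subset of $\delta$. If $\delta$ is not a limit point of $E$, then $f_\delta[E\cap\delta]$ is finite. If it is, then all but finitely many members of $f_\delta[E\cap\delta]$ have the same parity. So $\mho$ fails.

A ladder system has small boundaries, if we put $L_\delta=\emptyset$ at nonlimit $\delta$. Let $E$ measure it, and let $E'$ be the club of limit points of $E$. If $E'\cap L_\delta$ were infinite, then a final segment of $E\cap\delta$ would be contained in $L_\delta$ and would have limit points below $\delta$. This is impossible, since $L_\delta$ is cofinal in $\delta$ with order type $\w$.
\end{proof}

\section{\texorpdfstring{$\RC+\CH$ does not imply $\diamondsuit$}{RC + CH does not imply diamond}}

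We have made no attempt to preserve $\CH$ in Section 5. The standard model of $\RC+\CH$ is a L\'evy collapse, where $\diamondsuit$ holds. To separate the two we use a poset that destroys a $\clubsuit$-sequence. Its effect on $\w_1$-trees is studied in \cite[Section 6]{gl}.

\begin{theorem}\label{nodiamond}
If there is a supercompact cardinal, then some forcing extension satisfies $\RC+\CH+\neg\diamondsuit$.
\end{theorem}

\begin{mydef}
For a ladder system $\vec L$, the poset $\bQ(\vec L)$ consists of the functions $p\colon\alpha\to2$, with $\alpha<\w_1$, that take the value $0$ somewhere on $L_\delta$ for every limit $\delta\leq\alpha$. It is ordered by extension.
\end{mydef}

A condition can be prolonged by any countable string of zeros, and also by a single $1$. So the generic function takes the value $1$ on an unbounded subset of $\w_1$ that contains no $L_\delta$.

The next result combines two known facts. The first is Shelah's theorem that countable support iterations of completely proper, ${<}\w_1$-proper posets add no reals (\cite[Chapters V and VIII]{shelah}; see also \cite{emm}). The second is that $\sigma$-closed posets and the posets $\bQ(\vec L)$ have these two properties (see \cite{emm} and \cite[Section 6]{gl}).

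\begin{theorem}\label{nnr}
A countable support iteration in which every iterand is $\sigma$-closed or of the form $\bQ(\vec L)$ adds no reals.
\end{theorem}

\begin{proposition}\label{clubproper}
$\bQ(\vec L)$ is tree-proper.
\end{proposition}

\begin{proof}
Let $t$ be $M$-free, where $\bQ(\vec L)\in M$. Let $p\in\bQ(\vec L)\cap M$ and put $\delta=\delta_M$. Prolong $p$ by zeros to a condition $p_0\in M$ that takes the value $0$ at a point of $L_\delta$. By Lemma \ref{onestep}, there is a decreasing sequence $(p_n)_{n<\w}$ of conditions of $M$ that meets every dense set in $M$ and excludes $t$ from every name for an antichain in $M$. Its union has domain $\delta$. It satisfies the requirement at $\delta$ by the choice of $p_0$, and at each smaller limit ordinal because the $p_n$ are conditions. So it is an $(M,t)$-generic extension of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nodiamond}]
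After a small preliminary forcing we may assume $\CH$. Form an iteration as in Theorem \ref{model} whose even stages force with $\bQ(\vec L)$, where the bookkeeping runs through all ladder systems. By Propositions \ref{basic} and \ref{clubproper} the iterands are tree-proper, so $\RC$ holds in the extension. By Theorem \ref{nnr}, so does $\CH$. In the extension, for every ladder system there is an uncountable subset of $\w_1$ that contains none of its ladders. Thus $\clubsuit$ fails, and therefore $\diamondsuit$ fails.
\end{proof}

\section{Open questions}

Our proof of Theorem \ref{main} gives little control over the set $S$. By Remark \ref{everyS}, a negative answer to the following question would require $2^{\w_1}>\w_2$.

\begin{questionn}
Does $\RC$ imply that there is an $S$-trap for every stationary $S\subseteq\w_1$?
\end{questionn}

We also do not know whether Theorems \ref{small} and \ref{nodiamond} can be realized in a single model.

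\begin{questionn}
Is $\RC+\CH$ consistent with Measuring for sequences with small boundaries?
\end{questionn}

\end{document}
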